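\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\def\U{\mathbb{U}}
\def\R{\mathbb{R}}
\def\J{\mathcal{J}}
\def\W{\mathcal{W}}

\title[Superpolynomial arrangements of smallest minors]{Superpolynomial Arrangements of Smallest Minors in the Positive Grassmannian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The minors of smallest value at a point of the positive Grassmannian $Gr^+(k,n)$ can form any weakly separated collection. Farber and Postnikov conjectured that there are never more than $k(n-k)+1$ smallest minors, and that only weakly separated collections attain this bound. We disprove both statements, and show that no polynomial bound holds: for all large $k$ and all $n\geq 2k$, some point has at least $n\,k^{\frac15\sqrt{\log_2k}}$ smallest minors. More generally, we realize every sum of functions of two coordinates on a grid, up to scale, as the logarithms of the lowest minors of a point. We also prove the existence half of the Farber--Postnikov conjecture on pairs of smallest minors, and disprove the other half. Finally, we show that arrangements of smallest minors do not form a simplicial complex.
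\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the number and the structure of the minors of smallest value at a point of the positive Grassmannian. The subject is connected with weakly separated sets \cite{LZ}, plabic graphs \cite{Pos,OPS} and the cluster algebra of the Grassmannian \cite{Sco}.

Matrices with only positive minors have been studied since the 1930s \cite{GK}. Postnikov \cite{Pos} identified the space of such $k\times(n-k)$ matrices with the positive Grassmannian $Gr^+(k,n)$, so that minors of all sizes become Pl\"ucker coordinates. Equal entries and equal minors of totally positive matrices were counted in \cite{FFJM,FRS} by means of incidence geometry. Farber and Postnikov \cite{FP} then asked for a description of all possible equalities and inequalities among the Pl\"ucker coordinates.

The top of this order is well understood. By \cite{FP}, the possible collections of largest minors are the simplices of the alcove triangulation of the hypersimplex, so there are at most $n$ largest minors. Farber and Mandelshtam \cite{FM} used the same triangulation to locate the second largest minors and to constrain the $t$-th largest ones.

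The bottom of the order was expected to be governed by cluster combinatorics. Every weakly separated collection occurs as a collection of smallest minors, and for $k\leq3$ nothing else does \cite{FP}. Maximal weakly separated collections have $k(n-k)+1$ elements \cite{DKK,OPS}, which is also the dimension of the cone over the Grassmannian. Farber and Postnikov found smallest minors that are not weakly separated in $Gr^+(4,8)$ and $Gr^+(5,10)$, and the distance of a pair from weak separation was studied further in \cite{FG}. Two conjectures in \cite{FP} say that such exceptions are mild. According to the first, the collections of smallest minors of maximum size are the maximal weakly separated collections. According to the second, two smallest minors can interlace at most twice. To our knowledge both were open, and no point with more than $k(n-k)+1$ smallest minors was known.

We show that both conjectures are false. Our main results are Theorems~\ref{thm:main} and~\ref{thm:growth}. The first constructs large grids of minors that lie below all the others and whose order can be prescribed with much freedom. The second deduces that the number of smallest minors can be as large as $n\,k^{\frac15\sqrt{\log_2k}}$. In particular, a totally positive $k\times k$ matrix, which has only $k^2$ entries, can have superpolynomially many minors of smallest value. The conjecture on pairs is treated in Theorem~\ref{thm:pairs}. The constructions use Vandermonde matrices and make no use of cluster algebras.

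\section{Background}
Let $0<k<n$ and $[n]=\{1,\ldots,n\}$. For a real $k\times n$ matrix $A$ and $I\in\binom{[n]}{k}$, write $\Delta_I(A)$ for the maximal minor in the columns $I$. The \emph{positive Grassmannian} $Gr^+(k,n)$ consists of the row spans of the matrices with all $\Delta_I(A)>0$. We use the same letter for a matrix and for its row span.

\begin{definition}[\cite{FP,FM}]
Given $A\in Gr^+(k,n)$, group the sets $I\in\binom{[n]}k$ according to the value of $\Delta_I(A)$, and list the groups $\U_1,\ldots,\U_l$ by increasing value. An ordered set partition obtained in this way is an \emph{arrangement of minors}. A collection that occurs as $\U_1$ is an \emph{arrangement of smallest minors}.
\end{definition}

We denote by $\sigma(k,n)$ the maximum size of an arrangement of smallest minors in $Gr^+(k,n)$.

\begin{definition}
Let $I,J\in\binom{[n]}k$ be distinct. Place $[n]$ on a circle and keep only the elements of $I\setminus J$ and $J\setminus I$. They split into $2p$ maximal \emph{runs}, which lie alternately in $I\setminus J$ and in $J\setminus I$. The pair is called \emph{$p$-interlaced}, and the sizes $\alpha_1,\beta_1,\ldots,\alpha_p,\beta_p$ of the runs are its \emph{length parameters}. The pair is \emph{weakly separated} if $p=1$. A collection is weakly separated if all its pairs are.
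\end{definition}

The results quoted in the introduction give $\sigma(k,n)\geq k(n-k)+1$, with equality if $\min(k,n-k)\leq3$. The two conjectures are as follows.

\begin{conjecture}[{\cite[Section 5]{FP}}]\label{conj:size}
Every arrangement of smallest minors in $Gr^+(k,n)$ has size at most $k(n-k)+1$, and those of size exactly $k(n-k)+1$ are weakly separated.
\end{conjecture}

\begin{conjecture}[{\cite[Section 12]{FP}}]\label{conj:pairs}
A pair $\{I,J\}$ is contained in an arrangement of smallest minors if and only if it is $1$-interlaced, or it is $2$-interlaced and $\alpha_i\neq\beta_j$ for all $i,j$.
\end{conjecture}

Conjecture~\ref{conj:pairs} was proved in \cite{FP} for $k\leq5$.

We need two standard symmetries. The \emph{rotation} $[v_1,\ldots,v_n]\mapsto[(-1)^{k-1}v_n,v_1,\ldots,v_{n-1}]$ preserves $Gr^+(k,n)$ and rotates the index sets of the minors. The \emph{duality} $Gr^+(k,n)\to Gr^+(n-k,n)$ takes the orthogonal complement and changes the sign of every second coordinate. It replaces each index set by its complement.

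\begin{lemma}\label{lem:pad}
Let $\J$ be an arrangement of smallest minors in $Gr^+(k,n)$, and insert a new index $*$ anywhere in $[n]$. Then $\J$ is an arrangement of smallest minors in $Gr^+(k,n+1)$, and $\{I\cup\{*\}\mid I\in\J\}$ is one in $Gr^+(k+1,n+1)$.
\end{lemma}
\begin{proof}
The second claim is dual to the first, and by rotation we may assume that $*$ is last. Let $[v_1,\ldots,v_n]$ realize $\J$, and append the column $R\sum_j(-\epsilon)^{n-j}v_j$. Let $S\in\binom{[n]}{k-1}$, and let $j$ be the largest element of $[n]\setminus S$. The minor indexed by $S\cup\{*\}$ equals $R\epsilon^{n-j}(\Delta_{S\cup\{j\}}+O(\epsilon))$. Choose $\epsilon>0$ so that all these minors are positive, and then $R$ so that they exceed all the old minors.
\end{proof}

\section{Block configurations}
In this section we reduce the construction of smallest minors to a problem about points on the real line. Finite sets and multisets of real numbers are identified with their counting measures. For a finite set $S\subset\R$, and for signed measures $u,v$ with finite disjoint supports, put
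$$V(S)=\sum_{x,y\in S,\ x<y}\log(y-x),\qquad \langle u,v\rangle=\iint\log|x-y|\,du(x)\,dv(y).$$
For disjoint sets $S_1,\ldots,S_r$ we have
\begin{equation}\label{eq:V}
V(S_1\cup\cdots\cup S_r)=\sum_iV(S_i)+\sum_{i<i'}\langle S_i,S_{i'}\rangle.
\end{equation}

\begin{definition}
A \emph{block configuration} on $n$ points is an $n$-element subset of $\R$, partitioned into \emph{blocks} with pairwise disjoint convex hulls, together with a real \emph{weight} $\omega(B)$ for each block $B$. We identify the points, in increasing order, with $[n]$. Given $k$, a set $I\in\binom{[n]}k$ is \emph{admissible} if it is a union of blocks. Its \emph{energy} is
$$E(I)=V(I)+\sum_{B\subset I}\omega(B).$$
\end{definition}

\begin{theorem}\label{thm:blocks}
For every block configuration on $n$ points and every $0<k<n$, there is $A\in Gr^+(k,n)$ such that $\log\Delta_I(A)=E(I)$ for all admissible $I$, and $\Delta_J(A)>\Delta_I(A)$ whenever $I$ is admissible and $J$ is not.
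\end{theorem}

The proof applies the Cauchy--Binet formula to a block diagonal matrix with totally positive blocks. Grinberg and Liber \cite{GL} use such matrices for a different purpose.

\begin{proof}
Take the $k\times n$ Vandermonde matrix of the points, and multiply one column of each block $B$ by $e^{\omega(B)}$. We get $A_0\in Gr^+(k,n)$ with $\log\Delta_I(A_0)=E(I)$ for admissible $I$.

For each block $B$, choose a totally positive matrix $g_B$ of order $|B|$ and determinant $1$. Its eigenvalues $\lambda_1>\lambda_2>\cdots$ are positive and distinct \cite{GK}, so $\lambda_1\cdots\lambda_c>1$ for $0<c<|B|$. This product is the spectral radius of the $c$-th compound of $g_B$, which is a positive matrix. By Perron's theorem, all $c\times c$ minors of $g_B^L$ tend to infinity with $L$.

Let $g$ be the block diagonal matrix with blocks $g_B^L$, and put $A=A_0g$. Then
$$\Delta_I(A)=\sum_J\Delta_J(A_0)\det g_{J,I}.$$
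The minor $\det g_{J,I}$ vanishes unless $|J\cap B|=|I\cap B|$ for all $B$, and in that case it is a product of minors of the $g_B^L$. If $I$ is admissible, only $J=I$ contributes, and $\Delta_I(A)=\Delta_I(A_0)$. Otherwise $\Delta_I(A)\geq\Delta_I(A_0)\det g_{I,I}$, which tends to infinity with $L$.
\end{proof}

\begin{corollary}\label{cor:copies}
Suppose that a block configuration on $n$ points has exactly $N\geq1$ admissible sets of minimum energy. Then these sets form an arrangement of smallest minors. Moreover, $\sigma(k,cn)\geq cN$ for every integer $c\geq1$.
\end{corollary}
\begin{proof}
The first claim follows from Theorem~\ref{thm:blocks}. For the second, take the union of the translates of the configuration by $R,2R,\ldots,cR$. An admissible set inside one translate keeps its energy. The energy of an admissible set that meets two translates tends to infinity with $R$.
\end{proof}

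The sizes of the blocks determine which sets are admissible. The following binary encoding will let us force one block to be chosen from each of $m$ groups.

\begin{lemma}\label{lem:sizes}
Let $s_i=2^m+2^{i-1}$ for $i\in[m]$. If $\sum_ic_is_i=\sum_is_i$ for nonnegative integers $c_i$, then all $c_i$ equal $1$.
\end{lemma}
\begin{proof}
Since $\sum s_i=(m+1)2^m-1$, we have $\sum c_i\leq m$ and $\sum c_i2^{i-1}\equiv-1\pmod{2^m}$. Thus $\sum c_i2^{i-1}$ has at least $m$ binary digits equal to $1$. A sum of $C$ powers of two has at most $C$ such digits, and fewer if a power is repeated. Hence $\sum c_i=m$ and all $c_i\leq1$.
\end{proof}

\section{Pairs of smallest minors}
Our first application uses only the sizes of the blocks.

\begin{theorem}\label{thm:pairs}
Let $\{I,J\}$ be a $p$-interlaced pair. Suppose that $\sum_{i\in X}\alpha_i=\sum_{j\in Y}\beta_j$ holds only for $X=Y=\emptyset$ and for $X=Y=[p]$. Then $\{I,J\}$ is an arrangement of smallest minors.

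Consequently, the ``if'' part of Conjecture~\ref{conj:pairs} holds for all $k$ and $n$. The ``only if'' part is false: for every $p$, some $p$-interlaced pair is an arrangement of smallest minors.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:pad} we may assume that $I$ and $J$ are complementary subsets of $[2k]$. After a rotation, the runs are intervals of $[2k]$. Take them as blocks, with weights such that $E(I)=E(J)$. The union of the runs of $I$ indexed by $X$ and the runs of $J$ indexed by $[p]\setminus Y$ has size $k$ if and only if $\sum_{X}\alpha_i=\sum_{Y}\beta_j$. So $I$ and $J$ are the only admissible sets, and Corollary~\ref{cor:copies} applies.

The hypothesis always holds for $p=1$, and for $p=2$ it says that $\alpha_i\neq\beta_j$ for all $i,j$. For general $p$, take $\alpha=(1,\ldots,1,p^2-p+1)$ and $\beta=(p,\ldots,p)$. Both sequences have sum $p^2$, and the hypothesis holds because $\sum_X\alpha_i\equiv|X|\pmod p$.
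\end{proof}

\begin{example}
For $p=3$ we obtain a point of $Gr^+(9,18)$ whose smallest minors are indexed by $\{1,5,9,10,11,12,13,14,15\}$ and $\{2,3,4,6,7,8,16,17,18\}$.
\end{example}

\section{Large arrangements of smallest minors}
We now state our main results. The first two parts of this section develop the construction, and the third completes the proofs.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and put
$$m=2d^2,\qquad q=2^m,\qquad k=(m+1)q-1,\qquad n=qk.$$
For $1\leq j<j'\leq d$, let $H_{jj'}:[q]^2\to\R$ be arbitrary functions, and define $H(a)=\sum_{j<j'}H_{jj'}(a_j,a_{j'})$ for $a\in[q]^d$. Then there are $A\in Gr^+(k,n)$, a number $\theta>0$, and $q^d$ distinct sets $I(a)\in\binom{[n]}k$, $a\in[q]^d$, such that:
\begin{enumerate}
\item $\log\Delta_{I(a)}(A)=\theta H(a)$ for all $a$.
\item Every other maximal minor of $A$ is larger than all the $\Delta_{I(a)}(A)$.
\item No two of the sets $I(a)$ are weakly separated.
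\end{enumerate}
\end{theorem}

Thus the arrangement of minors of $A$ begins with the level sets of $H$. For $H=0$ there are $q^d$ smallest minors, whereas $k(n-k)+1<(m+1)^2q^3$.

\begin{theorem}\label{thm:growth}
For all sufficiently large $k$ and all $n\geq2k$,
$$\sigma(k,n)\geq n\,k^{\frac15\sqrt{\log_2k}}.$$
In particular, Conjecture~\ref{conj:size} fails whenever $\min(k,n-k)$ is sufficiently large.
\end{theorem}

Here is the idea of the construction. The blocks are gathered at $m$ \emph{sites}, with $q$ blocks at each site, and Lemma~\ref{lem:sizes} forces an admissible set to take one block from each site. The sites are grouped into $d$ \emph{gadgets} of $r=2d$ sites each. Within a gadget, the energy is least when all the sites make the same choice, so a gadget has $q$ \emph{states}. When the gadgets are far apart, the $q^d$ combinations of states have nearly equal energies. The main difficulty is to make them exactly equal. We arrange that the differences of states have a basis whose first nonzero moments have orders $r,2r,3r,\ldots$. Small changes of the lower moments then suffice to cancel, or to prescribe, all the interactions between the gadgets.

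\subsection{A single gadget}
Write $M_\mu(u)=\int x^\mu\,du(x)$ for the moments of a finitely supported signed measure. We will use the following fact twice.
\begin{itemize}
\item[(M)] Any sufficiently small change of the moments $M_1,\ldots,M_K$ of a set of $K$ distinct real numbers is produced by a small motion of these numbers, which depends smoothly on the change.
\end{itemize}
Indeed, the Jacobian of the first $K$ power sums is a nonzero multiple of the Vandermonde determinant.

\begin{lemma}\label{lem:gadget}
Let $r,q\geq2$ and $s_1,\ldots,s_r\geq q$ be integers. There are sets $B_{i,a}\subset\R$ with $|B_{i,a}|=s_i$ and real numbers $\omega_{i,a}$, for $i\in[r]$ and $a\in[q]$, with the following properties.
\begin{enumerate}
\item The convex hulls of the $B_{i,a}$ are pairwise disjoint, and $B_{i,a}$ lies to the left of $B_{i',a'}$ whenever $i<i'$.
\item The function
$$F(a_1,\ldots,a_r)=V(B_{1,a_1}\cup\cdots\cup B_{r,a_r})+\sum_i\omega_{i,a_i}$$
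is zero if $a_1=\cdots=a_r$, and is positive otherwise.
\item Let $S_a=\bigcup_iB_{i,a}$. The space $\{c\in\R^q\mid\sum_ac(a)=0\}$ has a basis $c_1,\ldots,c_{q-1}$ such that $u_l=\sum_ac_l(a)S_a$ satisfies
$$M_\mu(u_l)=0\quad\text{for }0\leq\mu<rl,\qquad M_{rl}(u_l)=1.$$
\end{enumerate}
\end{lemma}

The states $S_a$ will be built from fibers of a polynomial. Fix a monic polynomial $P$ of degree $r$ with real roots $\xi_1<\cdots<\xi_r$. Choose disjoint compact intervals $U_i$ such that $\xi_i$ is interior to $U_i$ and $P'$ does not vanish on $U_i$. We first need an elementary inequality.

\begin{lemma}\label{lem:amgm}
For $x_i\in U_i$, let
$$\Phi(x_1,\ldots,x_r)=\sum_{i<i'}\log|x_i-x_{i'}|-\frac12\sum_i\log|P'(x_i)|.$$
Then $\Phi\geq0$, with equality if and only if $P(x_1)=\cdots=P(x_r)$.
\end{lemma}
\begin{proof}
Put $Q(x)=\prod_i(x-x_i)$ and $\lambda_i=P'(x_i)/Q'(x_i)$. Both derivatives have sign $(-1)^{r-i}$, so $\lambda_i>0$, and $\Phi=-\frac12\sum\log\lambda_i$. Lagrange interpolation shows that $\sum\lambda_i$ is the coefficient of $x^{r-1}$ in $P'$, which is $r$. By the inequality of arithmetic and geometric means, $\Phi\geq0$, with equality if and only if all $\lambda_i=1$. The latter means that $P'=Q'$. This holds exactly when $P-Q$, which has degree less than $r$, takes the same value at all the $x_i$.
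\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
Call $P(x)$ the \emph{level} of a point $x\in U_i$. Choose $t_1>0$ so small that for every $\tau\in[0,2t_1]$ the interior of each $U_i$ contains a point $\xi_i(\tau)$ of level $\tau$. This point is unique. Put
$$\varphi(\tau_1,\ldots,\tau_r)=\Phi(\xi_1(\tau_1),\ldots,\xi_r(\tau_r)),\qquad K=r(q-1).$$
For multisets $B_i$ of $s_i$ points in $U_i$, put $\overline B_i=B_i-(s_i-q)\delta_{\xi_i}$ and
$$G(B_1,\ldots,B_r)=\frac1{q^2}\sum_{i<i'}\langle\overline B_i,\overline B_{i'}\rangle-\frac1{2q}\sum_i\int\log|P'|\,d\overline B_i.$$
This is a uniformly continuous function of the $\sum s_i$ points.

We construct the states in the order $a=1,2,\ldots,q$, each one closer to the roots of $P$ than the previous one. Suppose that $t_a\in(0,t_1]$ is given. Make the following choices in turn, with $\gamma_a\leq\gamma_{a-1}$ and $\eta_a\leq\eta_{a-1}$ if $a>1$.
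\begin{itemize}
\item Choose $\gamma_a>0$ such that $\varphi\geq4\gamma_a$ at all points of $[0,2t_1]^r$ with $\max\tau_i-\min\tau_i\geq t_a/2$. This is possible by Lemma~\ref{lem:amgm} and compactness.
\item Choose a set $T_a$ of $q$ numbers in $(t_a,2t_a)$, so close together that $\varphi<\gamma_a$ on $T_a^r$.
\item Choose $\eta_a>0$ such that $G$ changes by less than $\gamma_a$ when every point moves by at most $\eta_a$.
\end{itemize}
Consider the multisets
$$B^0_{i,a}=\xi_i(T_a)+(s_i-q)\delta_{\xi_i},\qquad S_a^0=\sum_iB^0_{i,a}.$$
For each $i$, move the $s_i-q$ copies of $\xi_i$ to distinct points of $U_i$ of very small positive level. This changes the moments $M_1,\ldots,M_K$ of $S_a^0$ by an arbitrarily small amount. The other $rq\geq K$ points are distinct, so by (M) we can restore these moments by moving them slightly. We obtain sets $B_{i,a}\subset U_i$ of size $s_i$ such that every point has moved by at most $\eta_a$, all levels lie in $(0,2t_a)$, and
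\begin{equation}\label{eq:match}
M_\mu(S_a)=M_\mu(S_a^0)\qquad\text{for }0\leq\mu\leq K.
\end{equation}
Finally, choose $t_{a+1}\in(0,t_a/4]$ such that $2t_{a+1}$ is smaller than all the levels in $S_a$.

\medskip
\noindent\textbf{Property 1.} The polynomial $P$ is monotone on $U_i$, and all levels in $S_{a+1}$ are smaller than all levels in $S_a$. This gives the claim.

\medskip
\noindent\textbf{Property 2.} Write $G(a_1,\ldots,a_r)$ for $G(B_{1,a_1},\ldots,B_{r,a_r})$, and let $b=\min a_i$. This value is within $\gamma_b$ of $G(B^0_{1,a_1},\ldots,B^0_{r,a_r})$, which is the average of $\varphi$ over $T_{a_1}\times\cdots\times T_{a_r}$. In particular, $G(a,\ldots,a)<2\gamma_a$ for all $a$.

Suppose that the $a_i$ are not all equal. Then every point of $T_{a_1}\times\cdots\times T_{a_r}$ has one coordinate above $t_b$ and another below $2t_{b+1}\leq t_b/2$. Therefore
$$G(a_1,\ldots,a_r)>3\gamma_b>2\gamma_{a_1}>G(a_1,\ldots,a_1).$$
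So $q^2\big(G(a_1,\ldots,a_r)-G(a_1,\ldots,a_1)\big)$ vanishes on constant tuples and is positive on the others. By \eqref{eq:V}, it differs from $V(\bigcup_iB_{i,a_i})$ by a sum of terms each of which depends on a single $a_i$. We take these terms as the $\omega_{i,a_i}$.

\medskip
\noindent\textbf{Property 3.} For a polynomial $f$, consider the function $\sum_if(\xi_i(\tau))$ of $\tau$. If $\deg f<r$, it is constant, by Newton's identities for $P-\tau$. Expand $x^\mu=\sum_{h\leq\mu/r}f_hP^h$ with $\deg f_h<r$. It follows that $\pi_\mu(\tau)=\sum_i\xi_i(\tau)^\mu$ is a polynomial of degree at most $\lfloor\mu/r\rfloor$, and that $\pi_{rl}$ has leading term $r\tau^l$. By \eqref{eq:match},
\begin{equation}\label{eq:trace}
M_\mu(S_a)=\sum_{\tau\in T_a}\pi_\mu(\tau)+\sum_i(s_i-q)\xi_i^\mu\qquad\text{for }0\leq\mu\leq K.
\end{equation}
The $q\times q$ matrix with entries $\sum_{\tau\in T_a}\tau^h$, where $0\leq h<q$ and $a\in[q]$, is invertible. Indeed, the $T_a$ lie in disjoint intervals, so its determinant is a sum of nonzero Vandermonde determinants of the same sign. For $l\in[q-1]$, define $c_l$ by
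$$\sum_ac_l(a)\sum_{\tau\in T_a}\tau^h=\frac{\delta_{hl}}r\qquad(0\leq h<q).$$
These vectors are linearly independent, and the equation for $h=0$ says that $\sum_ac_l(a)=0$. The claim now follows from \eqref{eq:trace}.
\end{proof}

\subsection{Interactions between gadgets}
From now on $d,m,q$ and $H_{jj'}$ are as in Theorem~\ref{thm:main}, $r=2d$ and $K=r(q-1)$. We also write $H_{j'j}(b,a)=H_{jj'}(a,b)$. Split the $m=rd$ numbers of Lemma~\ref{lem:sizes}, all of which exceed $q$, into $d$ groups of $r$. Apply Lemma~\ref{lem:gadget} to each group, and denote the objects obtained from the $j$-th group by $B^j_{i,a}$, $\omega^j_{i,a}$, $F^j$, $S^j_a$, $c^j_l$ and $u^j_l$. We will place the $j$-th gadget on the line by the map $x\mapsto j+\rho x$. All the estimates below refer to $\rho\to0$, with the gadgets and the $H_{jj'}$ fixed.

\begin{lemma}\label{lem:decouple}
For every sufficiently small $\rho>0$ there are $\theta\in(0,\rho]$ and sets $\widetilde S^j_a$, obtained from $S^j_a$ by moving each point by $O(\rho)$, such that for all $j\neq j'$ the quantity
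$$Z_{jj'}(a,b)=\big\langle j+\rho\widetilde S^j_a,\ j'+\rho\widetilde S^{j'}_b\big\rangle-\theta H_{jj'}(a,b)$$
is the sum of a function of $a$ and a function of $b$.
\end{lemma}

We first solve the limiting problem as $\rho\to0$. For $j\neq j'$ and $\mu,\nu\geq1$, the coefficient of $x^\mu y^\nu$ in $\log|j-j'+x-y|$ is
$$\kappa^{jj'}_{\mu\nu}=\frac{(-1)^{\mu-1}(\mu+\nu-1)!}{\mu!\,\nu!\,(j-j')^{\mu+\nu}},\qquad\text{and so}\qquad|\kappa^{jj'}_{\mu\nu}|\leq2^{\mu+\nu}.$$
For $w,w'\in\R^K$ put
$$\Lambda_{jj'}(w,w')=\sum_{\mu,\nu=1}^K\kappa^{jj'}_{\mu\nu}\,w(\mu)\,w'(\nu).$$
We regard $\R^h$ as the span of the first $h$ standard basis vectors $e_1,\ldots,e_h$ of $\R^K$. The form $\Lambda_{jj'}$ is nondegenerate on $\R^h\times\R^h$ for every $h\leq K$. Indeed, after rescaling rows and columns, its matrix has entries
$$(\mu+\nu-1)!=\int_0^\infty x^{\mu-1}x^{\nu-1}\,xe^{-x}\,dx,$$
so it is the Gram matrix of linearly independent functions.

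Number the pairs $(j,l)\in[d]\times[q-1]$ by $t=(l-1)d+j$, and write $j(t)=j$ and $h(t)=rl$. The function $h$ is nondecreasing, and the choice $r=2d$ gives
\begin{equation}\label{eq:room}
h(t)\geq2t.
\end{equation}
Let $\Pi$ be the set of pairs $(t,t')$ with $t'<t$ and $j(t')\neq j(t)$. Let $\W$ be the affine space of tuples $w=(w_t)$ with $w_t\in e_{h(t)}+\R^{h(t)-1}$. Define $\Psi:\W\to\R^\Pi$ by
$$\Psi(w)_{t,t'}=\Lambda_{j(t)j(t')}(w_t,w_{t'}).$$

\begin{lemma}\label{lem:linear}
There is a point of $\W$ at which $\Psi$ vanishes and has surjective differential.
\end{lemma}
\begin{proof}
We choose $w_1,w_2,\ldots$ in turn, so that $\Psi_{t,t'}=0$ for all $(t,t')\in\Pi$, and so that the following holds after step $t$.
\begin{itemize}
\item[$(*_t)$] For each $i\in[d]$, the functionals $\Lambda_{i\,j(t')}(\,\cdot\,,w_{t'})$ with $t'\leq t$ and $j(t')\neq i$ are linearly independent on $\R^{h(t)-1}$.
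\end{itemize}
Consider step $t$, and write $h=h(t)$ and $j=j(t)$. For each $i$, the functionals with $t'<t$ are independent on $\R^{h-1}$. This is vacuous for $t=1$, and follows from $(*_{t-1})$ otherwise. The case $i=j$ shows that the solutions $w_t\in e_h+\R^{h-1}$ of the equations $\Psi_{t,t'}=0$ form a nonempty affine space $X$. There are at most $t-1$ equations, so \eqref{eq:room} gives $\dim X\geq h-t\geq t$.

For $i=j$, condition $(*_t)$ involves no new functional. Let $i\neq j$. By nondegeneracy, the affine map sending $w_t\in e_h+\R^{h-1}$ to the restriction of $\Lambda_{ij}(\,\cdot\,,w_t)$ to $\R^{h-1}$ is injective. Hence the $w_t$ for which this functional lies in the span of the earlier ones form an affine space of dimension at most $t-1$, or the empty set. Finitely many such spaces cannot cover $X$, so some $w_t\in X$ satisfies $(*_t)$.

Now group the coordinates $\Psi_{t,t'}$ according to $t$. The $t$-th group depends only on $w_1,\ldots,w_t$. At the point we constructed, its differential with respect to $w_t$ is surjective, by $(*_t)$ with $i=j(t)$. Thus the differential of $\Psi$ is block triangular with surjective diagonal blocks, and so it is surjective.
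\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
By Lemma~\ref{lem:linear} and the implicit function theorem, there are a closed ball $D\subset\R^\Pi$ centered at $0$, of some radius $2\eta>0$, and a continuous map $\chi:D\to\W$ with $\Psi\circ\chi=\mathrm{id}$. We associate a perturbation of the gadgets with each $w$ in the compact set $\chi(D)$. The estimates will be uniform in $w$.

For $t=(l-1)d+j$, write $c_t=c^j_l$ and $u_t=u^j_l$. Choose $c_t^*\in\R^q$ such that $\sum_ac_t(a)c^*_{t'}(a)=\delta_{tt'}$ whenever $j(t)=j(t')$. Define $y_t\in\R^K$ by
$$y_t(\mu)=\rho^{h(t)-\mu}w_t(\mu)\quad\text{for }\mu<h(t),\qquad y_t(\mu)=0\quad\text{for }\mu\geq h(t).$$
Then $y_t=O(\rho)$. By (M), moving $K$ points of $S^j_a$ by $O(\rho)$ gives a set $\widetilde S^j_a$, depending continuously on $w$, with
$$M_\mu(\widetilde S^j_a)=M_\mu(S^j_a)+\sum_{t:\,j(t)=j}c^*_t(a)\,y_t(\mu)\qquad(1\leq\mu\leq K).$$
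Put $v_t=\sum_ac_t(a)\widetilde S^{j(t)}_a$. Then $M_0(v_t)=0$, and $M_\mu(v_t)=M_\mu(u_t)+y_t(\mu)$ for $1\leq\mu\leq K$. Lemma~\ref{lem:gadget}(3) yields
\begin{equation}\label{eq:scaled}
\rho^{\mu-h(t)}M_\mu(v_t)=w_t(\mu)\qquad\text{for }1\leq\mu\leq h(t).
\end{equation}
The measures $v_t$ have bounded supports and bounded total variation, so there is a constant $C$ with $|M_\mu(v_t)|\leq C^\mu$ for all $\mu\geq1$.

For $(t,t')\in\Pi$, write $j,j',h,h'$ for $j(t),j(t'),h(t),h(t')$, and define
$$\Psi^\rho(w)_{t,t'}=\rho^{-h-h'}\sum_{a,b}c_t(a)c_{t'}(b)\big\langle j+\rho\widetilde S^j_a,\ j'+\rho\widetilde S^{j'}_b\big\rangle.$$
The sum is the integral of $\log|j-j'+\rho x-\rho y|$ against $dv_t(x)\,dv_{t'}(y)$. Both measures have total mass zero, so for small $\rho$
$$\Psi^\rho(w)_{t,t'}=\sum_{\mu,\nu\geq1}\kappa^{jj'}_{\mu\nu}\,\big(\rho^{\mu-h}M_\mu(v_t)\big)\big(\rho^{\nu-h'}M_\nu(v_{t'})\big).$$
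By \eqref{eq:scaled}, the terms with $\mu\leq h$ and $\nu\leq h'$ add up to $\Psi(w)_{t,t'}$. The other terms add up to $O(\rho)$, because $|\kappa^{jj'}_{\mu\nu}|\leq2^{\mu+\nu}$ and $\sum_{\mu>h}(2C)^\mu\rho^{\mu-h}=O(\rho)$. Hence, for all sufficiently small $\rho$, the map $\Psi^\rho$ is continuous on $\chi(D)$ and
$$\|\Psi^\rho(\chi(z))-z\|\leq\eta\qquad\text{for all }z\in D.$$

Fix such a $\rho$. Choose $\theta\in(0,\rho]$ so small that the vector $z^0\in\R^\Pi$ with coordinates
$$z^0_{t,t'}=\theta\rho^{-h-h'}\sum_{a,b}c_t(a)c_{t'}(b)H_{jj'}(a,b)$$
has norm at most $\eta$. The continuous map $z\mapsto z-\Psi^\rho(\chi(z))+z^0$ sends $D$ to itself, so by Brouwer's theorem it has a fixed point $z$. For $w=\chi(z)$ we have $\Psi^\rho(w)=z^0$, that is,
$$\sum_{a,b}c^j_l(a)\,c^{j'}_{l'}(b)\,Z_{jj'}(a,b)=0\qquad\text{for all }j\neq j'\text{ and }l,l'\in[q-1].$$
For each $j$, the $c^j_l$ span the vectors with sum zero. Therefore $Z_{jj'}(a,b)=Z_{jj'}(a,1)+Z_{jj'}(1,b)-Z_{jj'}(1,1)$, as required.
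\end{proof}

\subsection{Proofs of the main results}
It remains to put the gadgets together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:decouple}, and let $\widetilde B^j_{i,a}$ be the part of $\widetilde S^j_a$ that comes from $B^j_{i,a}$. For small $\rho$, the sets $C^j_{i,a}=j+\rho\widetilde B^j_{i,a}$ have pairwise disjoint convex hulls. Take them as blocks, with the preliminary weights $\omega^j_{i,a}$. The numbers of Lemma~\ref{lem:sizes} add up to $k$, so there are $qk=n$ points.

By Lemma~\ref{lem:sizes}, a union of blocks is admissible if and only if it contains exactly one block at each site $(j,i)$. An admissible set $I$ is thus described by tuples $\mathbf a^1,\ldots,\mathbf a^d\in[q]^r$, one for each gadget. Let $k_j=|S^j_1|$. By \eqref{eq:V},
\begin{equation}\label{eq:total}
E(I)=E_0+\sum_jF^j(\mathbf a^j)+O(\rho),
\end{equation}
where $E_0=\sum_j\binom{k_j}2\log\rho+\sum_{j<j'}k_jk_{j'}\log(j'-j)$ does not depend on $I$.

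For $a\in[q]^d$, let $I(a)=\bigcup_j(j+\rho\widetilde S^j_{a_j})$. These are the admissible sets in which every tuple $\mathbf a^j$ is constant. Put
$$f(a)=E(I(a))-E_0-\theta H(a).$$
By \eqref{eq:total} we have $f(a)=O(\rho)$. By \eqref{eq:V} and Lemma~\ref{lem:decouple}, $f$ is a sum of functions of single coordinates. Hence $f(a)=\sum_jf_j(a_j)$, where
$$f_j(b)=f(1,\ldots,1,b,1,\ldots,1)-\tfrac{d-1}d\,f(1,\ldots,1)=O(\rho),$$
with $b$ in position $j$.

Subtract $f_j(b)+E_0/d$ from the weight of $C^j_{1,b}$, for all $j$ and $b$. With the new weights, $E(I(a))=\theta H(a)$ exactly, and these energies are $O(\rho)$. Let $\gamma$ be the least positive value taken by any of the $F^j$. It does not depend on $\rho$. By \eqref{eq:total} and Lemma~\ref{lem:gadget}(2), every other admissible set now has energy at least $\gamma-O(\rho)$. For small $\rho$, Theorem~\ref{thm:blocks} therefore gives a matrix $A$ satisfying (1) and (2).

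Finally, suppose that $a_j\neq a'_j$. Each of the $r\geq4$ sites of the $j$-th gadget contains points of both $I(a)\setminus I(a')$ and $I(a')\setminus I(a)$. From the first four sites we can choose four increasing points that lie alternately in these two sets. This proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Denote the parameters $k,n$ of Theorem~\ref{thm:main} by $k(d),n(d)$. For $H=0$, its proof gives a block configuration on $n(d)$ points with $q^d=2^{2d^3}$ admissible sets of minimum energy.

Given a large $k$ and $n\geq2k$, let $d$ be maximal with $n(d)\leq k$. Since $\log_2n(d)=4d^2+O(\log d)$, we have $d=(\frac12+o(1))\sqrt{\log_2k}$ as $k\to\infty$. Put
$$c=\Big\lfloor\frac{n-k}{n(d)}\Big\rfloor\geq\frac{n-k}{2n(d)}\geq\frac n{4k}.$$
Corollary~\ref{cor:copies} gives $\sigma(k(d),c\,n(d))\geq c\,2^{2d^3}$. As $k(d)\leq k$ and $c\,n(d)-k(d)\leq n-k$, repeated use of Lemma~\ref{lem:pad} yields
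$$\sigma(k,n)\geq\frac n{4k}\,2^{2d^3}=n\,k^{(\frac14+o(1))\sqrt{\log_2k}},$$
uniformly in $n$. This proves the inequality. The last assertion follows because $\sigma(k,n)=\sigma(n-k,n)$ by duality.
\end{proof}

Our examples are large, and we do not know the least $k$ for which Conjecture~\ref{conj:size} fails. We also do not know whether $\sigma(k,2k)$ has a quasi-polynomial upper bound. We end with the case $d=4$, which refutes both parts of the conjecture for explicit $k$ and $n$. It also shows that arrangements of smallest minors, unlike arrangements of largest minors, are not closed under taking nonempty subsets. So they cannot be characterized by forbidden subcollections.

\begin{corollary}
Let $k=33\cdot2^{32}-1$ and $n=2^{32}k$, so that $k(n-k)+1<kn<2^{107}$.
\begin{enumerate}
\item There is an arrangement $\J$ of smallest minors in $Gr^+(k,n)$ with $2^{128}$ elements.
\item There is an arrangement of smallest minors in $Gr^+(k,n)$ with exactly $k(n-k)+1$ elements, no two of which are weakly separated.
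\item Fewer than $2^{2^{115}}$ of the $2^{2^{128}}$ subsets of $\J$ are arrangements of smallest minors.
\end{enumerate}
\end{corollary}
\begin{proof}
These are the parameters of Theorem~\ref{thm:main} for $d=4$, where $q=2^{32}$. Taking $H=0$ gives (1).

For (2), note that $k(n-k)+1$ has at most four digits in base $q$, and that the coefficient of $q^3$ is less than $2^{11}$. So this number is a sum of at most $2^{11}+3\leq q$ products of three integers from $\{0,\ldots,q\}$, and we may write it as $\sum_{a=1}^qx_2(a)x_3(a)x_4(a)$ with $0\leq x_j(a)\leq q$. For $j=2,3,4$, let $H_{1j}(a,b)$ be $0$ if $b\leq x_j(a)$ and $1$ otherwise. Let the remaining $H_{jj'}$ be zero. Then $H\geq0$ has exactly $k(n-k)+1$ zeros, and Theorem~\ref{thm:main} gives (2).

For (3), we use the theorem of R\'onyai, Babai and Ganapathy \cite{RBG}: given $N$ polynomials of degree at most $e$ in $v$ variables, at most $\binom{eN+v}{v}$ subsets of them occur as the set of those that vanish at a point. If a subset of $\J$ is an arrangement of smallest minors, rescale a row of the matrix so that these minors equal $1$. The subset is then such a vanishing set for the $N=2^{128}$ polynomials $\Delta_I-1$, $I\in\J$, which have degree $k$ in $kn$ variables. The number of these subsets is at most
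$$\binom{kN+kn}{kn}\leq(kN+1)^{kn}<2^{166\cdot2^{107}}<2^{2^{115}}.\qedhere$$
\end{proof}

\end{document}
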